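# A short, explicit proof that conflict-free coloring can require log² n colors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glebov, Szabó and Tardos used a layered random graph to show that the largest conflict-free chromatic number of an $n$-vertex graph is $\Theta(\ln^2 n)$. We give a one-page proof of their lower bound. Our graph is explicit: its vertices are unions of two short arithmetic progressions modulo a prime, and two vertices are adjacent when they intersect. The main tools are Chebyshev's inequality and the subadditivity of entropy. We include a short proof of the matching upper bound.

## 1. Introduction

A vertex coloring of a graph $G$ is *conflict-free* if, for every vertex $v$, some color appears exactly once in the closed neighborhood $N[v]$. Let $\chi_{CF}(G)$ be the least number of colors in such a coloring, and let $\chi_{CF}(n)$ be the maximum of $\chi_{CF}(G)$ over all $n$-vertex graphs.

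**Theorem 1** (Glebov, Szabó and Tardos [9, Theorem 4]; upper bound by Pach and Tardos [11]).
$$\chi_{CF}(n)=\Theta(\ln^2 n).$$

### Previous work

Pach and Tardos [11] proved the upper bound $O(\ln^2 n)$ and a lower bound of $\Omega(\ln n)$. Glebov, Szabó and Tardos [9] closed the gap by showing that $\chi_{CF}(n)>10^{-5}\ln^2 n$ for large $n$.

Their graph is random, with about $\ln n$ layers of geometrically decreasing weights. Their proof treats three kinds of vertices separately: those whose own color is unique, those served by a heavy color class, and those served by a light color class. The first case uses a bound on the independence number of a random graph. Each of the other two needs an exponentially small probability estimate and a union bound over possible color classes.

Bhyravarapu, Gupta, Kalyanasundaram and Mathew [3] extended that proof, in the same random model, to graphs of large minimum degree. Bhyravarapu, Kalyanasundaram and Mathew [4] strengthened the upper bound to $O(\ln^2\Delta)$, where $\Delta$ is the maximum degree. Dębski and Przybyło [7] showed that an explicit graph, the line graph of $K_n$, needs $\Omega(\ln n)$ colors. We know of no earlier proof of the $\Omega(\ln^2 n)$ bound other than by the method of [9], and of no explicit graphs attaining it.

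### What is new

We give a different construction with a shorter analysis.

Fix an integer $k\ge1$ and put
$$m=4^k,\qquad S=\{1,4,4^2,\dots,4^{k-1}\}.$$
By Bertrand's postulate there is a prime $p$ with $m^5\le p\le 2m^5$. An *$s$-progression* is a sequence
$$(a+b,\ a+2b,\ \dots,\ a+sb),\qquad a,b\in\mathbb Z_p.$$
We allow $b=0$, and we always count the terms of a sequence with multiplicity.

**The graph $G_k$.** A subset of $\mathbb Z_p$ is a vertex if, for some $s\in S$, it is the set of all terms of two $s$-progressions. Two distinct vertices are adjacent if they intersect.

Every vertex is a nonempty set of at most $m$ points. Its closed neighborhood consists exactly of the vertices that meet it. The number of vertices is at most
$$kp^4\le 16k\cdot2^{40k}\le 2^{44k}.$$

**Theorem 2.** For every $k\ge1$, we have $\chi_{CF}(G_k)>k^2/9$.

Adding isolated vertices does not decrease $\chi_{CF}$. Theorem 2 therefore gives
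$$\chi_{CF}(n)>\frac19\left\lfloor\frac{\log_2 n}{44}\right\rfloor^2\qquad\text{for all } n\ge 2^{44},$$
which is the lower bound in Theorem 1. We have not optimized the constants, although this exceeds $10^{-4}\ln^2n$ for large $n$.

The proof treats all color classes alike and needs no separate argument for vertices whose own color is unique. It uses no facts about random graphs and no union bound over colorings or color classes. The graph and its coloring stay fixed, and probability serves only to average over the vertices.

## 2. The lower bound

We use two standard facts.

**Pairwise independence.** A *random* $s$-progression, for $s\in S$, is obtained by choosing $a,b\in\mathbb Z_p$ uniformly and independently. Its terms are uniform and pairwise independent, because $(a,b)\mapsto(a+ib,\,a+jb)$ is a bijection of $\mathbb Z_p^2$ whenever $i\not\equiv j \pmod p$.

**Entropy.** Let $U,U'$ be independent, identically distributed random subsets of $\{1,\dots,r\}$, and let $q_c=\Pr[c\in U]$. Write $H$ for Shannon entropy and $h$ for the binary entropy function, both with natural logarithms. Then
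$$\ln\frac1{\Pr[U=U']}\ \le\ H(U)\ \le\ \sum_{c=1}^r h(q_c)\ \le\ 2\sum_{c=1}^r\sqrt{q_c}.\tag{1}$$
The first inequality is Jensen's inequality $\ln\sum_u\mu_u^2\ge\sum_u\mu_u\ln\mu_u$, where $\mu_u=\Pr[U=u]$. The second is subadditivity: the entropy of a random vector is at most the sum of the entropies of its coordinates [6, Chapter 2]. The third follows from $\ln x\le x-1$, since for $0<q<1$,
$$h(q)=2q\ln\frac1{\sqrt q}+(1-q)\ln\frac1{1-q}\le(2\sqrt q-2q)+q\le2\sqrt q.$$

### Proof of Theorem 2

Fix a conflict-free coloring of $G_k$ with colors $1,\dots,r$. Since $m>k^2$, we may assume that $r\le m$. Let $W_c\subseteq\mathbb Z_p$ be the union of all vertices of color $c$. Define the *type* of a progression $P$ by
$$\tau(P)=\{c:\ \text{exactly one term of } P \text{ lies in } W_c\}.$$

**Step 1: two progressions rarely have the same type.** *If $s\in S$ and $P,Q$ are independent random $s$-progressions, then*
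$$\Pr[\tau(P)=\tau(Q)]\le 1/m.\tag{2}$$

For each point $x\in\mathbb Z_p$ and each color $c$ with $x\in W_c$, select one vertex of color $c$ containing $x$. Let $B(x)$ be the union of the vertices selected for $x$. Then $|B(x)|\le rm\le m^2$.

Let $z_1,\dots,z_{2s}$ be the terms of $P$ followed by those of $Q$. They are uniform and pairwise independent, so
$$\Pr[\,z_j\in B(z_i)\text{ for some } i\ne j\,]\le(2s)^2\,\frac{m^2}{p}\le\frac{m^4}{p}\le\frac1m.$$
Suppose that this event does not occur. We show that $\tau(P)\ne\tau(Q)$.

The set $A=\{z_1,\dots,z_{2s}\}$ is a vertex. As the coloring is conflict-free, there is a color $c$ such that exactly one vertex $T$ of color $c$ meets $A$ (possibly $T=A$). Choose $i$ with $z_i\in T$. Since $T$ is the only vertex of color $c$ containing $z_i$, we have $T\subseteq B(z_i)$. Hence $z_j\notin T$ for all $j\ne i$. But $A\cap W_c=A\cap T$, so exactly one of the $2s$ terms lies in $W_c$. Thus $c$ belongs to exactly one of $\tau(P)$ and $\tau(Q)$. This proves (2).

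**Step 2: each color matters at only a few lengths.** *Let $q_{c,s}=\Pr[c\in\tau(P)]$, where $P$ is a random $s$-progression. Then, for every color $c$,*
$$\sum_{s\in S}\sqrt{q_{c,s}}<6.\tag{3}$$

Let $X$ be the number of terms of $P$ in $W_c$, so that $q_{c,s}=\Pr[X=1]$. The mean of $X$ is $\lambda=s|W_c|/p$. By pairwise independence, its variance is at most $\lambda$. The inequalities of Markov and Chebyshev give, respectively,
$$q_{c,s}\le\lambda\quad\text{if }\lambda\le2,\qquad\qquad q_{c,s}\le\Pr\big[|X-\lambda|\ge\lambda/2\big]\le\frac4\lambda\quad\text{if }\lambda>2.$$
From one length in $S$ to the next, $\lambda$ is multiplied by $4$. So each of the two ranges contributes at most $\sqrt2\,(1+\frac12+\frac14+\cdots)=2\sqrt2$ to the sum. As $4\sqrt2<6$, this proves (3).

**Step 3: sum over the lengths.** Apply (1) to $U=\tau(P)$ and $U'=\tau(Q)$. By (2), every $s\in S$ satisfies
$$k\ln4=\ln m\le2\sum_{c=1}^r\sqrt{q_{c,s}}.$$
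Summing over the $k$ lengths and using (3), we get $k^2\ln4<12r$. Since $\ln 4>4/3$, it follows that $r>k^2/9$. ∎

## 3. The upper bound

For completeness we prove the other half of Theorem 1. The argument is a variant of that of Pach and Tardos [11] (see also [3]), and we claim no novelty for it. Sampling at geometrically decreasing rates also appears in [2].

Let $G$ have $n\ge2$ vertices. Put $L=\lceil\log_2(2n)\rceil$ and $t=\lceil6L\ln n\rceil$. For $j=1,\dots,t$, let $I_j$ be a maximal independent set of $G-(I_1\cup\dots\cup I_{j-1})$, empty if no vertices remain. Let $R$ be the set of vertices left at the end, and give them color $0$.

Independently for each $j$, choose $\ell_j\in\{1,\dots,L\}$ uniformly. Then give each vertex of $I_j$, independently, color $j$ with probability $2^{-\ell_j}$ and color $-j$ otherwise. Since $I_j$ is an independent set, the color of each of its vertices is unique in that vertex's closed neighborhood.

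Now let $v\in R$ and fix $j$. By maximality, $v$ has $d\ge1$ neighbors in $I_j$. With probability $1/L$ we have $\ell_j=\lceil\log_2(2d)\rceil$. In that case $x=d\,2^{-\ell_j}$ lies in $(\frac14,\frac12]$, and color $j$ appears exactly once in $N[v]$ with conditional probability
$$x\,(1-2^{-\ell_j})^{d-1}\ge x(1-x)>\frac16.$$
The trials for different $j$ are independent. Hence the probability that $N[v]$ has no unique color is at most
$$\Big(1-\frac1{6L}\Big)^t<e^{-t/(6L)}\le\frac1n.$$
With positive probability, then, the coloring is conflict-free. It uses at most $2t+1=O(\ln^2n)$ colors. This completes the proof of Theorem 1. ∎

## 4. Remarks

**Overlapping color classes.** Section 2 never uses that the color classes partition the vertex set. Theorem 2 therefore remains true when each vertex may receive any set of colors.

**An explicit radio network.** Alon, Bar-Noy, Linial and Peleg [1] proved, by a random construction, that some $n$-node radio networks of radius two need $\Omega(\ln^2n)$ rounds to broadcast a message. In their model a node receives in a given round only if exactly one of its neighbors transmits. Our proof gives an explicit example.

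**Proposition 3.** Let $W_1,\dots,W_r\subseteq\mathbb Z_p$. If every vertex $A$ of $G_k$ satisfies $|A\cap W_c|=1$ for some $c$, then $r>k^2/9$.

*Proof.* Define types using these sets. The $2s$ terms of two independent random $s$-progressions are distinct with probability at least $1-m^2/p\ge1-1/m$. When they are distinct, some $W_c$ contains exactly one of them, so the two types differ. Thus (2) holds, and Steps 2 and 3 apply unchanged. ∎

To form the network, join a source to every point of $\mathbb Z_p$, and for each vertex $A$ of $G_k$ add a node joined to the points of $A$. This network has $2^{O(k)}$ nodes. Taking $W_c$ to be the set of points that transmit in round $c$ shows that every broadcast schedule has more than $k^2/9$ rounds. The same network gives the lower bound of [9, Theorem 5], the version of Theorem 1 with open neighborhoods and overlapping classes.

**Sources of the ideas.** The use of logarithmically many scales, with each color effective at only a bounded number of them, comes from [1] and [9]; see also [8]. Step 1 is related to the argument of [7] for the line graph of $K_n$, which compares the sets of colors at the two ends of an edge. Our vertices with $s=1$ essentially form such a line graph. Applying Chebyshev's inequality along a random progression is two-point sampling [5]. The use of entropy to bound the size of a separating system goes back at least to Katona [10]. Our contribution is the graph $G_k$ and the argument by types, in which each of $k$ lengths requires entropy of order $k$, while each color supplies only a bounded amount over all lengths together.
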